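# Optimal coarse graining of ππ scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many parameters are needed to describe a $\pi\pi$ partial wave up to a center-of-mass momentum $p_{\max}$ when the interaction is known beyond a distance $r_c$. Coarse-grained analyses use about $p_{\max}r_c$ equidistant delta-shells and expect this number to suffice at any accuracy. We replace that estimate by a sharp result, valid to all orders in the potential, for every angular momentum and in the presence of the chiral tail. For square-integrable inner potentials and $N$ large enough, $N$ shells at explicit universal radii reproduce the scattering with error $e^{-\Phi}$, up to a power of $N$, where $\Phi$ is given by complete elliptic integrals. No continuous $N$-parameter description improves on this by more than a power of $N$. The resulting count starts at $2p_{\max}r_c/\pi$ and grows with the accuracy. At fixed $p_{\max}$ the optimal error falls like $(e\,p_{\max}r_c/4N)^{2N}$, whereas equidistant shells of bounded total strength converge only subexponentially. We also obtain an explicit geometric error bound for non-local, energy-dependent interactions obeying causality.

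## I. Introduction

Our knowledge of hadronic forces is very uneven in configuration space. At large separations they follow from the exchange of a few pions and can be computed with chiral perturbation theory. When the hadrons overlap they must be inferred from data. Since any data set ends at some energy, it resolves only part of the short-distance dynamics. A basic question for a partial-wave analysis is how many numbers that part contains.

Coarse graining offers a simple answer. The inner interaction is replaced by delta-shells, an idea going back to Avilés [1] and used with great success for NN scattering [2]. Its analogy with Nyquist sampling was discussed in [3]. Ruiz de Elvira and Ruiz Arriola [4] brought the method to $\pi\pi$ scattering. They combined a two-pion-exchange tail above $r_c$ with shells separated by $1/p_{\max}$, and described the S and P waves with $N\simeq p_{\max}r_c$ strengths each. They proposed that this number is fixed a priori and is independent of the precision of the data [4,5]. The proposal rests on the uncertainty principle and on the quality of the fits, and comes without an error bound.

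Several related results are known in mathematics. Point interactions approximate general potentials as their number tends to infinity [6], and potentials approximate general causal boundary conditions [7]. Specially chosen finite-difference grids reproduce boundary data exponentially well [8]. In the Born approximation our question becomes one about band-limited functions. There the number of degrees of freedom [9], the decay of the prolate spheroidal eigenvalues [10] and efficient quadratures [11] are well understood. These linear results do not settle the scattering problem, because multiple scattering between shells produces errors which a good quadrature does not remove.

In this paper we show that those errors can be cancelled to all orders by adjusting the strengths, with no additional shells. Together with matching lower bounds, this gives the optimal error and the asymptotically exact number of parameters. We work within the potential framework of [4] and perform no new fits.

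The plan is as follows. Section II sets up the formalism. Section III gives the positions of the shells and states the main bound, whose proof is completed in Section IV. Section V proves optimality, counts the parameters and examines the equidistant grid. Section VI treats non-local interactions, and Section VII concludes. An inversion formula is derived in the Appendix.

## II. Formalism

### A. Potential separation

In the invariant-mass formulation used in [4], each partial wave obeys

$$-u''+\Big[\frac{l(l+1)}{r^2}+U\Big]u=p^2u,\qquad s=4(p^2+m_\pi^2).\tag{1}$$

For $r>r_c$ the potential is a known real tail $U_{\rm Long}(r,s)$. We take $r_c$ as the unit of length and assume

$$x\equiv p_{\max}r_c\ge1 .$$

Until Section VI, the unknown inner potential belongs to the class

$$\mathcal U_M=\{U\ \text{real on }(0,1):\ \|U\|_2\le M\}.$$

The strength $M>0$ is arbitrary, so resonances and bound states are allowed. A coarse-grained potential has the form $V=\sum_{n=1}^N\lambda_n\delta(r-r_n)$.

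We treat both kinds of potential as finite measures on $[0,1]$, possibly complex, with total variation $\|V\|_1$. *Weak convergence* means convergence of the integrals of all continuous functions. Closed balls of measures are compact and metrizable in this topology. Constants $C,c,A>0$ depend only on $l$ and on the bounds imposed on the potentials, and may change from line to line.

### B. The regular solution

With $\hat j_l(z)=zj_l(z)$, the regular solution satisfies the Volterra equation

$$u_V(r,p)=\hat j_l(pr)+\int_0^r\mathcal G(r,r')\,u_V(r',p)\,dV(r').\tag{2}$$

Put $w(r)=r/(1+|p|r)$. The free solution and the free kernel obey the standard bounds [12]

$$|\hat j_l(pr)|\le C|pw(r)|^{l+1}e^{|{\rm Im}\,p|r},\qquad |\mathcal G(r,r')|\le C\,\frac{w(r)^{l+1}}{w(r')^{l}}\,e^{|{\rm Im}\,p|(r-r')}.$$

For real $p$ one also has $|\partial_r\mathcal G(1,r')|\le C[w(1)/w(r')]^l$. Since $\mathcal G(r,r)=0$, the $n$-th iterate of (2) gains a factor $[C\|V\|_1/(1+|p|)]^n/n!$. The series therefore converges for any strength, and on bounded sets of potentials

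$$|u_V-\hat j_l(pr)|\le \frac{C\|V\|_1}{1+|p|}\,|pw(r)|^{l+1}e^{|{\rm Im}\,p|r}.\tag{3}$$

The function $u_V/p^{l+1}$ is even and entire in $p$. Each term of its series is the integral of a continuous function against a tensor power of $V$. Hence it depends continuously on $V$ under bounded weak convergence, uniformly in $r$. The same is true of its derivative at $r=1^+$.

For $p\ge0$ define the boundary vector and its angle by

$$y_V(p)=\Big(\frac{1+p}{p}\Big)^{l+1}\Big(u_V,\ \frac{u_V'}{1+p}\Big)_{r=1^+}=|y_V|\,(\sin\alpha_V,\ \cos\alpha_V).$$

On bounded sets of real potentials,

$$|y_V-y_0|\le \frac{C\|V\|_1}{1+p},\qquad c\le|y_V|\le C.\tag{4}$$

The first inequality follows from (2) and (3), and it implies the second for large $p$. For bounded $p$, the vector $y_V(p)$ is continuous on a compact set. It never vanishes, because $u_V/p^{l+1}$ is a non-trivial solution.

### C. Comparing two interactions

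The inner region affects scattering only through $\alpha$ modulo $\pi$. We measure errors by the distance

$$d(U,V)=\max_{0\le p\le x}|\sin(\alpha_U-\alpha_V)|.$$

The Wronskian $W=u_Uu_V'-u_U'u_V$ is constant for $r>1$. By (1),

$$W(p)=\int_0^1u_Uu_V\,d(V-U)=\frac{p^{2l+2}}{(1+p)^{2l+1}}\,|y_U||y_V|\sin(\alpha_U-\alpha_V).\tag{5}$$

At infinity the same quantity equals $p|F_UF_V|\sin(\delta_U-\delta_V)$, where the Jost functions $F$ and phase shifts $\delta$ include the tail.

The chiral tail of [4] satisfies $\int_1^\infty|U_{\rm Long}|\,dr=O(1+p)$. Above any fixed $p_0>0$, the propagation of $(u,u'/p)$ through the outer region therefore has bounded norm and unit determinant. In that range $|\sin(\delta_U-\delta_V)|$ and $|\sin(\alpha_U-\alpha_V)|$ agree up to constant factors. Near threshold their ratio is of order $p^{2l+1}/|F_UF_V|$.

## III. Coarse graining

### A. Position of the shells

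Let $K,E$ be the complete elliptic integrals of modulus $k$, and $K',E'$ those of modulus $\sqrt{1-k^2}$. For $N>2x/\pi$ there is a unique $k\in(0,1)$ with

$$N=\frac{2x}{\pi}\,\frac{E(k)}{k}.\tag{6}$$

In terms of the incomplete integral $E(\varphi,k)$, we place the shells at

$$r_n=\sin\varphi_n,\qquad E(\varphi_n,k)=\frac{n-\frac12}{N}\,E(k),\qquad n=1,\dots,N.\tag{7}$$

These are equally spaced points on an ellipse of eccentricity $k$, projected onto its major axis. They are a semiclassical version of the prolate quadrature nodes of [11]. They become equidistant as $k\to1$ and tend to Chebyshev points as $k\to0$.

The error will be governed by

$$\Phi(N,x)=\frac{2x}{k}(K'-E')=\frac{\pi^2N}{2}\int_k^1\frac{dt}{t\,E(t)^2}.\tag{8}$$

The second form follows by differentiating $(K'-E')/E$ and using Legendre's relation. It shows that $\Phi/N$ increases with $N$. Since $1\le E\le\pi/2$, we also have

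$$N\le\frac xk\le\frac{\pi N}2,\qquad 2N\ln\frac1k\le\Phi\le\frac{\pi^2N}{2}\ln\frac1k,\qquad \frac{\partial\Phi}{\partial N}=\frac{\pi K'}{K}\le C\ln(2+N).\tag{9}$$

**Result 1.** *For every $l$ and $M$ there are $C$ and $N_0$ with the following property. If $x\ge1$ and $N>\max(N_0,2x/\pi)$, then each $U\in\mathcal U_M$ admits a coarse-grained potential $V$ on the grid (7) such that*

$$d(U,V)\le C\,N^{4l+5}\,e^{-\Phi(N,x)},\qquad \sum_n\lambda_n^2\le\frac{\pi(M+1)^2}{2N}.\tag{10}$$

*The strengths are real, independent of energy, and continuous functions of $U\in L^2$.*

If $\Phi<\ln N$, the choice $V=0$ already satisfies (10). For the proof we may therefore assume $\Phi\ge\ln N\ge2$.

### B. Sampling the potential

In the upper half-plane define

$$\theta(z)=\frac{2x}{k}\int_0^z\sqrt{\frac{1-k^2t^2}{1-t^2}}\,dt .$$

Then $\theta(r_n)=(n-\frac12)\pi$ and $\theta(1)=N\pi$. On the real axis, ${\rm Im}\,\theta$ vanishes for $|t|\le1$, rises to $\Phi$ at $|t|=1/k$, and equals $\Phi$ beyond.

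Since $\theta-2xz$ is bounded, its imaginary part is the Poisson integral of these boundary values. In particular ${\rm Im}\,\theta>0$ in the upper half-plane. From a point with $|z|\ge1/k$, the segment $[-1/k,1/k]$ subtends an angle at most $2/(k|z|)$. Hence

$${\rm Im}\,\theta\ge\Phi-1+2x\,{\rm Im}\,z\quad\text{for}\quad |z|=R\equiv\frac{2+\Phi}{k}\le CN^2\ln N.\tag{11}$$

The function $G=\cos\theta$ is real on $(-1/k,1/k)$. By reflection it is even and analytic in the plane cut along the two real rays $|t|\ge1/k$. Its only zeros are the $2N$ simple zeros $t_j\in\{\pm r_n\}$. We define the interpolant

$$I\psi(t)=\sum_j\frac{\psi(t_j)\,G(t)}{G'(t_j)(t-t_j)}$$

and the sampling operator

$$Qf=\sum_{n=1}^N\delta(r-r_n)\int_0^1\frac{2r_n\,G(t)f(t)}{G'(r_n)(t^2-r_n^2)}\,dt .$$

For even $\psi$ they are related by $\int\psi\,d(Qf)=\int_0^1f\,I\psi\,dt$. We need three properties.

*Accuracy.* Let $\psi$ be entire, with $|\psi(z)|\le Be^{2x|{\rm Im}\,z|}$ for $|z|\le R$. The residue theorem gives

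$$\psi(t)-I\psi(t)=\frac{G(t)}{2\pi i}\oint\frac{\psi(z)\,dz}{G(z)(z-t)},$$

where the contour bounds the cut disk of radius $R$. On the contour $|G|\ge ce^{\Phi+2x|{\rm Im}\,z|}$, by (11) and the boundary values on the cuts.

Estimating the integral for $\theta$ between $1$ and $1/k$ gives $\Phi\le4(x/k)(1/k-1)$. Thus the contour stays at least $1/(\pi N)$ away from $[-1,1]$, and $\oint|dz|/|z-t|\le C\ln N$. It follows that

$$\max_{[-1,1]}|\psi-I\psi|\le CB\,e^{-\Phi}\ln N.\tag{12}$$

*Stability.* Put $\Theta=e^{2i\theta}$ and $h(t)=\sum_jc_j/(t-t_j)$, with $c_j$ real. Since $|\Theta|\le1$, we have $|1+\Theta|^2\le2\,{\rm Re}(1+\Theta)$ on the real axis. On $[-1,1]$ the left side equals $4G^2$.

The function $(1+\Theta)h^2$ is analytic in the upper half-plane and is $O(z^{-2})$ at infinity. It has simple poles at $t_j$, with residues $-2ic_j^2\theta'(t_j)$. Closing the contour gives

$$\int_{-1}^1G^2h^2\,dt\le\frac12\,{\rm Re}\ {\rm P}\!\!\int_{-\infty}^{\infty}(1+\Theta)h^2\,dt=\pi\sum_jc_j^2\,\theta'(t_j).$$

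Take $c_j=\psi(t_j)/G'(t_j)$ and use $|G'(t_j)|=\theta'(t_j)\ge2N$. For even $\psi$ we obtain $\int_0^1|I\psi|^2\le(\pi/2N)\sum_n|\psi(r_n)|^2$. By duality, the strengths of $Qf$ satisfy

$$\sum_n|\lambda_n|^2\le\frac{\pi}{2N}\|f\|_2^2,\qquad \|Qf\|_1\le\sqrt{\pi/2}\,\|f\|_2.\tag{13}$$

*Weak convergence.* For a fixed polynomial $\phi$,

$$t\,I\phi-I(t\phi)=G(t)\sum_j\frac{\phi(t_j)}{G'(t_j)}.$$

The factors $1/G'(t_j)$ alternate in sign. Their moduli are at most $1/(2N)$ and are monotonic on each half of the interval. Summation by parts shows that the sum is $O(1/N)$.

By (12), $I1-1=O(N^{-1}\ln N)$. Induction on the degree then gives $I\phi\to\phi$ uniformly. Even polynomials are dense in $C[0,1]$, so with (13) we conclude that

$$Qf-f\to0\quad\text{weakly as }N\to\infty,\tag{14}$$

uniformly for $f$ in bounded sets of $L^2$ and for all $x$ with $\Phi\ge\ln N$.

## IV. Analytic properties and multiple scattering

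In the Born approximation, $V=QU$ would solve the problem. To go beyond it, we use analyticity in $p$ to write the entire multiple-scattering series as one more Born term.

### A. Born representation of the Wronskian

Define the Born map

$$(\mathcal B\nu)(p)=\int_0^1\hat j_l(pr)^2\,d\nu(r).$$

Let $\mathcal H$ be the space of even entire functions of exponential type at most $2$ which are square integrable on the real axis and are $O(p^{2l+2})$ at the origin. The Appendix constructs a bounded right inverse $\mathcal B^{-1}:\mathcal H\to L^2(0,1)$. It preserves reality and sends functions of type at most $2a$ to functions supported in $[0,a]$.

By (3), the integral $\int(u_Uu_V-\hat j_l^2)\,d(V-U)$ belongs to $\mathcal H$, and is bounded by $C/(1+|p|)$ for real $p$. We can therefore define

$$\mathcal N(U,V)=\mathcal B^{-1}\!\int_0^1(u_Uu_V-\hat j_l^2)\,d(V-U)\ \in L^2(0,1).$$

Equation (5) becomes the exact identity

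$$W=\mathcal B\,[\,V-U+\mathcal N(U,V)\,].\tag{15}$$

The Volterra series shows that $\mathcal N$ is analytic in $V$ and bounded on bounded sets. By Section II B and dominated convergence in $p$, *bounded weak convergence of $U$ and $V$ implies convergence of $\mathcal N$ in norm*. By compactness, this continuity is uniform on bounded sets.

The derivative of $g\mapsto\mathcal N(U,U+g)$ at $g=0$ is

$$\mathcal L_Ug=\mathcal B^{-1}\!\int_0^1(u_U^2-\hat j_l^2)\,g\,dr.$$

This expression has the same weak-to-norm continuity, jointly in $U$ and $g$. Hence $\mathcal L_U$ is compact on $L^2$, and it varies continuously in operator norm under weak convergence of $U$. By (3), it also maps functions supported in any interval $[0,a]$ to functions supported there.

We claim that $1+\mathcal L_U$ is invertible. Suppose that $g+\mathcal L_Ug=0$ with $g\ne0$, and let $a$ be the upper end of the support of $g$. Let $\chi$ be the indicator function of $(a-\eta,a)$. The support property gives

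$$\chi g=-\chi\mathcal L_U\chi g.$$

Compactness implies $\|\chi\mathcal L_U\|<1$ for small $\eta$. Then $\chi g=0$, contradicting the choice of $a$. The claim follows from the Fredholm alternative. Since $\mathcal U_M$ is weakly compact,

$$\sup_{U\in\mathcal U_M}\|(1+\mathcal L_U)^{-1}\|\equiv C_1<\infty.$$

### B. Determination of the strengths

We sample a corrected potential, and choose the correction to cancel multiple scattering:

$$V=Q(U+g),\qquad g+\mathcal N(U,V)=0.\tag{16}$$

This is the fixed-point equation for

$$T(g)=-(1+\mathcal L_U)^{-1}\big[\mathcal N(U,Q(U+g))-\mathcal L_Ug\big].$$

For complex $g$ with $\|g\|_2\le1$, analyticity gives

$$\|\mathcal N(U,U+g)-\mathcal L_Ug\|_2\le C_2\|g\|_2^2 .$$

Equations (13) and (14), together with the uniform continuity of $\mathcal N$, give

$$\|\mathcal N(U,Q(U+g))-\mathcal N(U,U+g)\|_2\le\eta_N,$$

where $\eta_N\to0$ independently of $U$, $g$ and $x$.

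Choose $\rho\le\frac12$ with $16C_1C_2\rho\le1$. Then choose $N_0$ so that $C_1\eta_N\le\rho/4$ for $N>N_0$. On the complex ball of radius $2\rho$ we have $\|T\|_2\le\rho/2$. Cauchy's estimate bounds the derivative of $T$ by $\frac12$ on the ball of radius $\rho$, so $T$ is a contraction of that ball.

Iteration from $g=0$ thus converges to a real solution of (16), continuous in $U$. The bound on the strengths in (10) follows from (13).

Inserting (16) into (15) leaves only an interpolation error,

$$W(p)=\int_0^1(U+g)\,(I\psi_p-\psi_p)\,dr,\qquad \psi_p(z)=\hat j_l(pz)^2 .$$

For $0\le p\le x$, Eq. (12) applies with $B=C[Rp/(1+p)]^{2l+2}$. Using (4), (5) and (11),

$$d(U,V)\le CR^{2l+2}e^{-\Phi}\ln N\le CN^{4l+5}e^{-\Phi}.$$

This proves Result 1.

## V. The number of parameters

### A. Lower bounds

One might hope to do better with other parameters, such as contact terms or resonance poles. The following result limits what can be gained.

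**Result 2.** *Fix $l$ and $M$, and let $x\ge1$.*

*(a) Consider any scheme which assigns $N>2x/\pi$ real numbers continuously to each $U\in\mathcal U_M$ and reconstructs $\alpha_U$ from them in any way. For some $U$ its error is at least $cN^{-A}e^{-\Phi(N,x)}$.*

*(b) Fix any $N\ge1$ radii and any integer $m>\max(N,2x/\pi)$. There is $U\in\mathcal U_M$ such that all real choices of the strengths, however large, give*

$$d(U,V)\ge c\,m^{-A}(8em)^{-N/(m-N)}\,e^{-\Phi(m,x)}.\tag{17}$$

To prove it, we first construct potentials with a prescribed Wronskian. Since $\mathcal L_0=0$, the map $U\mapsto U+\mathcal N(0,U)$ is invertible near zero. By (15), every real $\Psi\in\mathcal H$ with $\|\Psi\|_2\le\rho_1$ is therefore the *exact* Wronskian between the free solution and that of some $U_\Psi\in\mathcal U_M$. Here $\rho_1>0$ is a small constant, and $U_\Psi$ is continuous in $\Psi$.

By (4), we may choose $\rho_1$ so that $\Delta_\Psi=\alpha_0-\alpha_{U_\Psi}$ stays in $(-\pi/8,\pi/8)$. Equation (5) then gives

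$${\rm sign}\,\Delta_\Psi(p)={\rm sign}\,\Psi(p),\qquad |\Delta_\Psi(p)|\ge \frac{c\,|\Psi(p)|}{x},\qquad 0<p\le x.\tag{18}$$

Next we use the prolate spheroidal functions of bandwidth $2x$, in the variable $p/x$. They have type $2$ in $p$ and are orthogonal both on the real line and on $[-x,x]$. The $n$-th one, $n=0,1,\dots$, has parity $(-1)^n$ and a fraction $\Lambda_n$ of its squared norm in $[-x,x]$, with $\Lambda_n$ decreasing in $n$. In our notation, Theorem 2 of Bonami and Karoui [10] gives

$$\Lambda_n\ge c\,n^{-A}\exp\!\big[-2\Phi\big(\tfrac{2n+1}4,x\big)\big],\qquad n\ge\max(3,4x/\pi).$$

Take the first $m+l+1$ even functions and impose the $l+1$ conditions at the origin. Using (9), we obtain a real $m$-dimensional subspace $\mathcal H_m\subset\mathcal H$ on which

$$\max_{[0,x]}|\Psi|\ge\sigma_m\|\Psi\|_2,\qquad \sigma_m=c\,m^{-A}e^{-\Phi(m,x)}.\tag{19}$$

For (a) we use the antipodal argument of [13]. By the Borsuk–Ulam theorem, the sphere $\|\Psi\|_2=\rho_1$ in $\mathcal H_{N+1}$ contains a point for which $U_\Psi$ and $U_{-\Psi}$ receive the same parameters. By (18) and (19), these potentials are at distance at least $c\sigma_{N+1}/x$. One of them is reconstructed with at least half that error. Since $x<\pi N/2$, (a) follows.

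For (b), choose $p_1,\dots,p_m\in(0,x]$ maximizing the modulus of the interpolation determinant of $\mathcal H_m$. The associated Lagrange basis is bounded by $1$ on $[0,x]$. Hence any values $|\Psi(p_i)|\le\rho_1\sigma_m/m$ can be prescribed with $\|\Psi\|_2\le\rho_1$. By (18) and the Poincaré–Miranda theorem, the vectors $(\Delta_\Psi(p_i))_i$ cover a cube $[-\gamma,\gamma]^m$, with $\gamma=c\sigma_m/(mx)$.

Divide this cube into $L^m$ equal cells. If every $U$ can be fitted with $d<\sin(\gamma/L)$, the shell model reaches the interior of every cell, modulo $\pi$.

Now $y_V(p_i)$ is multilinear in the strengths. Thus $\tan(\alpha_0-\alpha_V)$ at $p_i$ is a ratio $X_i/Y_i$ of polynomials of degree at most $N$. The cells are distinguished by the signs of the $mL$ polynomials $Y_i(X_i-\tau Y_i)$, where $\tau$ runs over the tangents of the lower endpoints of the subintervals.

Warren's theorem [14] states that $S\ge N$ polynomials of degree at most $D$ in $N$ real variables have at most $(4eDS/N)^N$ strict sign patterns. Therefore $L^m\le(8emL)^N$. This fails for $L=\lfloor(8em)^{N/(m-N)}\rfloor+1$, which proves (17).

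### B. Dependence on the accuracy

Let $N_{\min}(x,\varepsilon)$ be the least number of shells, at radii common to the whole class, with which every $U\in\mathcal U_M$ can be fitted to $d\le\varepsilon$. Define $N_*$ by

$$N_*=\frac{2x}{\pi}\frac{E}{k},\qquad \frac{2x}{k}(K'-E')=\ln\frac1\varepsilon .$$

Results 1 and 2 imply

$$\boxed{\,N_{\min}=[1+o(1)]\,N_*\quad\text{as}\quad \frac{\ln(1/\varepsilon)}{\ln 2x}\to\infty.\,}\tag{20}$$

Some condition relating $\varepsilon$ to $x$ is to be expected, since by (4) the whole effect of the inner potential is $O(1/x)$ at the top of the range.

To derive (20), note that (9) gives $\ln(1/\varepsilon)\ge N_*$ when $N_*\ge2x$. In the stated limit we therefore have $N_*\to\infty$ and $\ln N_*=o(\ln(1/\varepsilon))$.

Fix $\eta>0$ and recall that $\Phi/N$ increases with $N$. For $N=\lceil(1+\eta)N_*\rceil$, Result 1 gives an error at most $CN^{4l+5}\varepsilon^{1+\eta}<\varepsilon$. For $N\le(1-2\eta)N_*$, let $m$ be the first integer above $\max((1-\eta)N_*,2x/\pi)$. Then (17) is at least $N_*^{-C/\eta}\varepsilon^{1-\eta}>\varepsilon$. This proves (20). By Result 2(a), the same count holds for arbitrary continuous parametrizations.

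Expanding the elliptic integrals gives two useful limits:

$$N_*-\frac{2x}{\pi}\simeq\frac{\ln(1/\varepsilon)}{\pi^2}\,\ln\frac{x}{\ln(1/\varepsilon)}\qquad\text{for }\ln(1/\varepsilon)\ll x,$$

$$e^{-\Phi}\simeq\Big(\frac{ex}{4N}\Big)^{2N}\qquad\text{for }N\to\infty\text{ at fixed }x.$$

In the first regime the estimate $N=p_{\max}r_c$ is too large by a factor $\pi/2$. The second shows that no fixed number of parameters suffices at all accuracies, contrary to the expectation of [4,5]. The growth is slow, however: $N_{\min}\sim\ln(1/\varepsilon)/[2\ln\ln(1/\varepsilon)]$.

For orientation, $p_{\max}=0.7$ GeV and $r_c=1.2$ fm give $x\simeq4.26$. Equation (8) then yields $\Phi\simeq2.7$, $5.5$ and $8.8$ for $N=4$, $5$ and $6$. These values indicate the scale of the exponent. They are not certified errors, because we have not evaluated $C$ and $N_0$.

### C. Equidistant shells

The uneven spacing in (7) is essential.

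**Result 3.** *Let $r_n=n/N$ and impose $\sum_n|\lambda_n|\le M'$, with $M'$ fixed. For every sufficiently large $N$ there is $U\in\mathcal U_M$ such that, for all such $V$ and all $x\ge1$,*

$$d(U,V)\ge\exp(-C\sqrt N\ln^2N).$$

The mechanism is the growth of polynomials between equidistant points, familiar from [15]. Let $h=1/N$, $J=(1-h,1)$ and $n=\lceil3\sqrt N\ln N\rceil$. With $T_{2n}$ the Chebyshev polynomial, put

$$\phi(r)=r^{2l+2}(1-r^2)\,T_{2n}\Big(\frac r{1-h}\Big).$$

On $[0,1]\setminus J$, and hence at every shell, $|\phi|\le1$. On $[1-h/2,1-h/4]$ the last factor is at least $\frac12e^{n\sqrt h}$. Thus $\Gamma\equiv\|\phi\|_{L^2(J)}\ge cN^{3/2}$.

Take $U=M\phi/\Gamma$ on $J$ and zero elsewhere, and set $\nu=V-U+\mathcal N(U,V)$. Then

$$\Big|\int\phi\,d\nu\Big|\ge\Gamma\big(M-\|\mathcal N\|_{L^2(J)}\big)-M'-\|\mathcal N\|_2 .$$

The values of $\mathcal N$ lie in a compact subset of $L^2$, so $\|\mathcal N\|_{L^2(J)}\to0$ uniformly. The right side therefore exceeds $1$ for large $N$.

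On the other hand, $W=\mathcal B\nu$ is bounded by $C$ for $|p|\le3$, and by $Cd$ on $[-1,1]$. The two-constants theorem gives $|W|\le Cd^{\beta}$ on the unit disk, with an absolute $\beta>0$. Cauchy's estimate and Eq. (A1) below then give

$$\Big|\int r^{2j}d\nu\Big|\le C\,(2j)!\,d^\beta,\qquad j>l.$$

The moduli of the coefficients of $\phi$ sum to at most $C^n$. Hence $1\le C^n(2n+2l+4)!\,d^\beta$, which proves Result 3.

At fixed $x$, the equidistant grid with bounded total strength thus needs at least $[\ln(1/\varepsilon)]^{2-o(1)}$ shells in the worst case. This is essentially the square of the optimal number.

## VI. Coarse graining non-local interactions

The interaction between overlapping pions need not be a local potential. In general it is described by

$$f(\omega)=-\frac{u'(1^+)}{u(1)}=-(1+p)\cot\alpha,\qquad\omega=p^2.$$

We now assume only Wigner's causality condition [16]: $f$ is analytic, with ${\rm Im}\,f\ge0$, for ${\rm Im}\,\omega>0$. Green's identity gives this property for any self-adjoint squared-mass operator whose non-localities and channel couplings act inside $r_c$.

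Choose $p_*>x$ such that $f$ is real and analytic for $\omega<p_*^2$, apart from $m$ poles, none at $\omega=0$. These are the P-matrix poles of Jaffe and Low [17]. Above $p_*^2$ there may be further poles and inelastic cuts. Let $q=e^{-\pi K'/K}$, now with modulus $x/p_*$.

**Result 4.** *Let $n\ge1$ satisfy $Z\equiv4q^{2n}<1$, and let $\tau>0$. There is a potential with at most $2(m+n+1)+\lfloor x/\pi\rfloor$ real, energy-independent shells in $(0,1]$ such that*

$$|\sin(\alpha_V-\alpha)|\le\frac{2Z}{1-Z}\,\frac{f'(0)\,p^2}{(1+p)(1-p^2/p_*^2)}+\tau,\qquad0\le p\le x.\tag{21}$$

We first replace $f$ by a rational function, using a classical method [18], and then realize that function with shells.

### A. Reduction to finitely many poles

The Herglotz representation of $f$ can be written as

$$f(\omega)=a+\sum_{i=1}^m\frac{\gamma_i}{\omega_i-\omega}+\omega\,g(\omega),\qquad g(\omega)=\int_0^{1/p_*^2}\frac{d\sigma(t)}{1-t\omega}.$$

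Here $\gamma_i>0$, and $\sigma$ is a positive measure of mass $g(0)\le f'(0)$.

Zolotarev's real rational function of degree $2n$ has maximum modulus on $[-1,-\kappa]$ at most $4\exp[-4\pi nK(\kappa)/K'(\kappa)]$ times its minimum modulus on $[\kappa,1]$ [19]. If $4\kappa/(1+\kappa)^2=1-x^2/p_*^2$, a Möbius map carries these intervals to $[0,x^2]$ and $[p_*^2,\infty]$. Landen's transformation turns the bound into $Z$.

Call the transformed function $\zeta$, and let $P(t)$ be the numerator of $\zeta(1/t)$. It has no zero on $[0,1/p_*^2]$. For $0<\omega\le x^2$, the function

$$\frac{1-\zeta(\omega)/\zeta(1/t)}{1-t\omega}$$

is a polynomial in $t$ of degree at most $2n-1$, divided by $P(t)$. Gaussian quadrature for $d\sigma/|P|$ provides a positive measure $\sigma_n$, with at most $n$ atoms in $[0,1/p_*^2]$, which integrates all such functions as $\sigma$ does. For the corresponding $g_n$,

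$$|g-g_n|=\Big|\int\frac{\zeta(\omega)}{\zeta(1/t)}\,\frac{d(\sigma-\sigma_n)}{1-t\omega}\Big|\le Z(g+g_n).$$

Hence $|g-g_n|\le2Zg/(1-Z)$, while $g\le f'(0)/(1-\omega/p_*^2)$. Replacing $g$ by $g_n$ thus defines a function $f_n$ whose angle obeys (21) without $\tau$.

An atom at $t=0$ can be displaced at arbitrarily small cost. Then $f_n$ is a constant plus $\mu\le m+n$ pole terms with positive weights. Any such function has a Jacobi continued fraction,

$$f_n=a_0+b_1\frac{v_1}{v_0},\qquad (a_i-\omega)v_i=b_iv_{i-1}+b_{i+1}v_{i+1}\quad(1\le i\le\mu),\tag{22}$$

with real $a_i$, positive $b_i$ and $v_{\mu+1}=0$.

### B. Realization by delta-shells

Clusters of strong delta functions are known to generate new boundary conditions [20]. We use one to produce (22). Place shells at $1-jh$ for $j=0,\dots,2\mu+1$, and call the wave function there $u_j$. For the moment let the innermost shell be impenetrable, so that $u_{2\mu+1}=0$.

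Solving the free equation between the shells, the matching conditions become

$$\Big[D_j-\frac{2h\omega}{3}+O(h^3)\Big]u_j=\frac{1+O(h^2)}h\,u_{j-1}+\frac{1+O(h^2)}h\,u_{j+1},\qquad 1\le j\le2\mu,$$

$$f_V=-D_0+O(h)+\frac{1+O(h^2)}h\,\frac{u_1}{u_0}.$$

The remainders are uniform on $[0,x^2]$. Each $D_j$ is the corresponding strength plus an energy-independent constant, so it can be chosen freely.

Put $\xi=(3/2h)^{1/2}$, $u_0=v_0$ and $u_{2i}=\xi v_i$ for $i\ge1$. Choose

$$D_1=\frac{\xi}{b_1h^2},\qquad D_{2i-1}=\frac{\xi^2}{b_ih^2}\quad(i\ge2).$$

Eliminate the odd sites and multiply the remaining matching conditions by $\xi$. The couplings tend to $b_i$. The diagonal entries become a constant minus $\omega$, up to $O(h^{3/2})$, and we fix $D_0,D_2,\dots$ to obtain the constants $a_i$. The system therefore converges to (22). Its solution is a composition of non-degenerate Möbius maps, so the angle converges uniformly as $h\to0$.

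Finally the wall must be made finite, without creating narrow resonances in the cavity behind it. Divide that cavity into cells shorter than $\pi/x$, using $\lfloor x/\pi\rfloor$ further walls. All Dirichlet levels of these cells lie above $x^2$. Proceeding outward from the origin, the logarithmic derivative just outside each wall then tends to infinity with the wall strengths, uniformly on $[0,x^2]$. Taking $h$ small and then the walls strong enough proves Result 4.

Unlike Result 1, this construction uses strong and closely spaced shells. In exchange, its error bound is explicit and there is no threshold $N_0$. As an example, neglect multi-pion production, put $p_*$ at the $K\bar K$ threshold and consider $\sqrt s\le0.8$ GeV. Then $q\simeq0.06$, and each additional pair of shells divides $Z$ by more than $250$.

## VII. Conclusions

We have turned the counting rule of coarse-grained $\pi\pi$ scattering into a non-perturbative theorem. For any partial wave and any bound on the $L^2$ strength of the inner potential, delta-shells on the grid (7) achieve the best error available to any continuous parametrization, up to powers of $N$. The asymptotic number of parameters is given by (20). It is independent of $l$ and of the strength, starts at $2p_{\max}r_c/\pi$, and increases slowly with the accuracy. Equidistant shells of bounded total strength do not reach this performance. Energy-independent shells also reproduce causal non-local interactions below their inelastic threshold, at an explicit geometric rate.

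The constants $C$ and $N_0$ in Result 1 come from compactness arguments, so they do not yet certify particular fits with four to six shells. The count also treats each partial wave separately and makes no use of crossing, which may reduce the total. Since the proofs do not depend on the details of the pion tail, they apply equally to uncoupled $\pi N$ and NN waves with short-range forces.

## Appendix A: Inversion of the Born map

The power series of $J_{l+1/2}^2$ gives

$$\hat j_l(z)^2=\sum_{n\ge1}\frac{(-1)^{n-1}2^{2n-1}}{(2n)!}\,\pi_n\,z^{2n},\qquad \pi_n=\prod_{j=1}^l\frac{j-n}{j+n}.\tag{A1}$$

For $l=0$ this is the series of $\sin^2z$. In general $\pi_n=0$ for $1\le n\le l$, and $|\pi_n|\ge c$ for $n>l$.

Let $\Psi\in\mathcal H$ have type at most $2a$. The Paley–Wiener theorem and $\Psi(0)=0$ give

$$\Psi(p)=-\frac12\int_0^af(t)\cos2pt\,dt=\int_0^af(t)\sin^2pt\,dt,\qquad\|f\|_2\le C\|\Psi\|_2 .$$

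The zero of $\Psi$ at the origin implies $\int f\,t^{2j}dt=0$ for $1\le j\le l$. We use index-changing operators of the kind familiar from radial inverse problems [21],

$$(S_jf)(t)=-f(t)+\frac{4j}{t^{2j+1}}\int_0^tf(r)\,r^{2j}dr.$$

They are bounded on $L^2$ by Hardy's inequality. If $\int f\,t^{2j}dt=0$, then $S_jf$ is again supported in $[0,a]$, and exchanging the integrations gives

$$\int_0^at^{2n}S_jf\,dt=\frac{j+n}{j-n}\int_0^at^{2n}f\,dt,\qquad n\ne j.$$

In particular, the other vanishing moments are preserved. We can thus apply the operators in succession and define $\mathcal B^{-1}\Psi=S_l\cdots S_1f$. Comparing Taylor coefficients with (A1) shows that $\mathcal B\mathcal B^{-1}\Psi=\Psi$. The map is linear and bounded, preserves reality, and has the required support property.
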